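\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Thin discs along characteristic leaves]{Thin analytic discs along
characteristic leaves and removable singularities of CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\C^n$ be a globally minimal generic submanifold of CR
dimension $1$ and of class $\cC^{2,\alpha}$. J.~Merker and E.~Porten
proved that a closed set lying in a maximally real hypersurface of $M$
is CR-, $\W$- and $L^{\sf p}$-removable if it is not transversal to the
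characteristic foliation. We give a short proof under the same
hypotheses. It uses a single family of long thin analytic discs which
surround segments of characteristic leaves. We also derive their theorem
on surfaces in $\C^2$ whose separatrices form a tree.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}\scriptsize
\centerline{\bf Table of contents}\smallskip
{\bf 1.~Introduction.}\\
{\bf 2.~Description of the proof and organization of the paper.}\\
{\bf 3.~Strategy per absurdum.}\\
{\bf 4.~Construction of thin analytic discs.}\\
{\bf 5.~End of proof of Theorem~1.1.}\\
{\bf 6.~Proof of Theorem~1.2.}\\
{\bf References.}
\end{minipage}
\end{center}

\section*{\S1.~Introduction}

The holomorphic extension of CR functions is governed by CR orbits. By
the work of J.-M.~Tr\'epreau, A.~Tumanov, J.~Merker and B.~J\"oricke, if
a generic submanifold $M\subset\C^n$ is {\sl globally minimal}, that is,
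a single orbit, then its CR functions extend to a wedge attached to $M$.
The theory of removable singularities, surveyed in~\cite{MP3}, asks which
closed sets may be deleted from $M$ without losing this property.

For sets lying in a generic hypersurface $M^1$ of $M$, the answer depends
on the CR dimension of $M$. When it is at least $2$, one can work with
small discs attached to translates of $M^1$ (\cite{CS}, \cite{J3}). When
it is $1$, the manifold $M^1$ is maximally real and bounds no small disc.
It carries instead the {\sl characteristic foliation}, whose leaves are
the integral curves of $TM^1\cap T^cM$.

The first results in CR dimension $1$ concern strictly pseudoconvex
boundaries in $\C^2$. B.~J\"oricke~\cite{J1} removed compact subsets of
totally real discs. F.~Forstneri\v c and E.L.~Stout~\cite{FS} and
J.~Duval~\cite{D} admitted hyperbolic complex tangencies.
E.~Porten~\cite{P} then dispensed with pseudoconvexity for totally real
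discs, by means of large analytic discs supplied by the
Bedford--Klingenberg theorem. The general theorem, in any codimension, is
due to J.~Merker and E.~Porten~\cite{MP2}. Theirs is the only proof known
to us, and our purpose is to give a simpler one.

We fix the terminology. Throughout, $M\subset\C^n$, $n\geq2$, is a
globally minimal generic submanifold of CR dimension $1$ and of class
$\cC^{2,\alpha}$, $0<\alpha<1$. Local $\cC^1$ coordinates
$(m,t)\in M\times\R^{n-1}$ on $\C^n$ with $M=\{t=0\}$ identify the fibres
of the normal bundle $NM$ with $\R^{n-1}$. A {\sl local wedge} at
$(q,\nu)\in NM$ is a set
\[
\{(m,\lambda t):\ m\in V,\ |t-\nu|<\rho,\ 0<\lambda<\rho\},
\]
where $V$ is a connected neighborhood of $q$ in $M$. Up to shrinking,
this notion is independent of the coordinates. A {\sl wedgelike domain}
attached to an open set $U\subset M$ is a domain containing a local wedge
at $(q,\nu(q))$ for all $q\in U$, where $\nu$ is a continuous section of
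$NM$. The continuity of $\nu$ is explicit in~\cite{MP1} and is used
in~\cite[\S3.16]{MP2}. A closed set $C\subset M$ is called
\begin{itemize}
\item {\sl CR-removable} if the continuous CR functions on
$M\setminus C$ all extend holomorphically to one wedgelike domain
attached to $M$;
\item {\sl $\W$-removable} if, given a wedgelike domain $\W_1$ attached
to $M\setminus C$, there are wedgelike domains $\W_2$ attached to $M$ and
$\W_3\subset\W_1\cap\W_2$ attached to $M\setminus C$ such that
$f|_{\W_3}$ extends holomorphically to $\W_2$ for all
$f\in\mathcal O(\W_1)$;
\item {\sl $L^{\sf p}$-removable}, $1\leq{\sf p}\leq\infty$, if a
function in $L^{\sf p}_{loc}(M)$ is CR as soon as it is CR outside $C$.
\end{itemize}

Let $M^1\subset M$ be a maximally real submanifold of class
$\cC^{2,\alpha}$, and let $C'\subset M^1$ be closed in $M$. Consider a
simple arc $\gamma:[-1,1]\to M^1$ lying in a leaf, with
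$\gamma(0)\in C'$ and $\gamma(\pm1)\notin C'$. Let $\pi$ be the
projection along the leaves of a thin neighborhood $V$ of $\gamma$ in
$M^1$ onto a transversal through $\gamma(0)$. We call $\gamma$ an {\sl
exposed arc} for $C'$ if, for some such $V$, the point $\gamma(0)$ lies
on the boundary of $\pi(C'\cap V)$. The principal result of~\cite{MP2},
numbered Theorem~1.2$'$ there, reads as follows.

\begin{stmt}{Theorem 1.1}
Let $C\subset M^1$ be closed in $M$ and assume
\begin{itemize}
\item[$\mathcal F^c_{M^1}\{C\}$:] every nonempty closed subset of $C$ has
an exposed arc.
\end{itemize}
Then $C$ is CR-, $\W$- and $L^{\sf p}$-removable.
\end{stmt}

Next let $n=2$, let $S\subset M$ be a $\cC^{2,\alpha}$ surface which is
totally real outside a discrete set of hyperbolic complex tangencies, and
let $K$ be a proper compact subset of $S$. We keep the conventions
of~\cite[\S12.1]{MP2}. The surface is taken open and is shrunk around
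$K$, so that it has finitely many hyperbolic points. These are saddles of
the foliation. A {\sl separatrix} is a leaf running from one of them to a
hyperbolic point or to $\partial S$, and $T_S$ is the union of the
hyperbolic points and the separatrices. The next statement is Theorem~1.3
of~\cite{MP2}.

\begin{stmt}{Theorem 1.2}
If $T_S$ contains no topological circle and
$\mathcal F^c_{S\setminus T_S}\{K\setminus T_S\}$ holds, then $K$ is CR-,
$\W$- and $L^{\sf p}$-removable.
\end{stmt}

In~\cite[Theorem~1.1]{MP2}, the case where $S$ is a disc is presented as
a corollary, with no condition on $K$. We recover that corollary only
when the condition on $K\setminus T_S$ is satisfied. It fails, even in a
disc, if $K$ contains an arc transversal to the leaves which joins two
hyperbolic points, and we claim nothing in that case.

\section*{\S2.~Description of the proof and organization of the paper}

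\subsection*{2.1.~The flat model}
Let $M=\C\times\R^{n-1}$ and $M^1=\R^n$, so that the leaves are parallel
to the first basis vector $e_1$. Let $D$ be a thin stadium in the upper
half-plane, resting on a segment which represents an exposed arc
$\gamma$. The discs $\zeta\mapsto c+(\zeta+iu)e_1$, with $\zeta\in D$ and
small $c\in\R^n$, $u\in\R$, are attached to $M$. For $u>0$ their
boundaries miss $M^1$. For $u<0$ they cross $M^1$ only near the two ends
of $\gamma$, hence outside $C$. Such a disc can be slid sideways until it
surrounds a segment of leaf free of $C$, and there it can be shrunk to a
point. By the continuity principle, functions extend along all the discs
with $u\neq0$.

\subsection*{2.2.~The curved case}
We show that this Hartogs argument works on every $M$. On the boundary of
a disc we prescribe the value $\im\zeta+u$ of a defining function of
$M^1$ in $M$. The points of $\partial D$ where the disc crosses $M^1$ are
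then known exactly, whatever the Levi form may be. It remains to keep the
disc within a fixed distance of its model. Since $M$ can be made nearly
flat only in a thin tube around $\gamma$, this requires an estimate
independent of the width of $D$, which is Lemma~4.7.

The proof in~\cite{MP2} uses only small discs. It builds a half-wedge
along $\gamma$, derives from it a field of cones, selects a special point
by means of these cones, and normalizes the geometry to second order in
three cases. A second family of discs then removes the point, up to a
residual singularity inside the wedge which is treated separately. The
thin discs make all these steps unnecessary, and they remove $\gamma(0)$
itself. They also give $L^{\sf p}$-removability directly, by a short
Morera argument.

Several auxiliary devices are borrowed. The reduction to one point, the
orbit argument of Lemma~3.2 and the pushing of $M$ into the wedge
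follow~\cite{CS}, \cite{MP1}, \cite{MP2}. Discs with a boundary arc on a
maximally real manifold go back to S.~Pinchuk~\cite{Pi}, and normal
deformations to A.~Tumanov~\cite{T}. Sweeping by wedges attached to
translates of $M^1$ comes from~\cite{CS}, \cite{J3}. All of these are
proved below in the form we need.

\subsection*{2.3.~Quoted results}
We use the theorems of M.~Riesz and I.~Privalov on conjugate functions,
and the fact that CR orbits are immersed $\cC^1$ submanifolds whose
tangent spaces contain $T^cM$~\cite{S}. We also quote two theorems.
Neither concerns singularities, and the first is equally a starting point
of~\cite{MP2}.
\begin{itemize}
\item[{\bf (A)}] (\cite{M}, \cite{J2}, \cite[Part~V, Theorem~4.12]{MP3};
for integrable functions, \cite[Introduction and \S1]{MP1}.) A globally
minimal generic $\cC^{2,\alpha}$ submanifold has an attached wedgelike
domain to which every CR function $f\in L^1_{loc}$ extends
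holomorphically. In the local wedges, the extension $F$ satisfies
$F(\cdot,t)\to f$ in $L^1_{loc}$ as $t\to0$, and locally uniformly if $f$
is continuous.
\item[{\bf (B)}] (\cite{RS}.) On a totally real $\cC^1$ submanifold of
$\C^n$, every $\cC^1$ function is a $\cC^1$ limit, on compact sets, of
functions holomorphic near the submanifold.
\end{itemize}

\subsection*{2.4.~Organization of the paper}
Section~3 reduces Theorem~1.1 to the removal of one point. Section~4
constructs the discs, and Section~5 removes the point. Section~6, which
is not needed for Theorem~1.1, treats the separatrices.

\section*{\S3.~Strategy per absurdum}

\subsection*{3.1.~Global minimality of complements}
We first check that {\bf (A)} applies outside the singularity.

\begin{stmt}{Lemma 3.2}
If $\mathcal F^c_{M^1}\{C\}$ holds, then $M\setminus C'$ is globally
minimal for every closed $C'\subset C$.
\end{stmt}

\begin{proof}
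The points whose whole leaf lies in $C'$ form a closed set without an
exposed arc, so there are none. Given $q\in C'$, we can therefore find
$q'\in M^1\setminus C'$ and a $\cC^1$ section of $T^cM$, tangent to $M^1$
and supported near an arc of leaf, whose time-one map $\Phi$ sends $q'$
to $q$. Let $O$ be the orbit of $q'$ in $M\setminus C'$, and let $\Sigma$
be the image under $\Phi$ of a small piece of $O$ around $q'$. Like $O$,
it is transversal to $M^1$. The flow preserves $M\setminus M^1$, so
$\Sigma\setminus M^1$ is an open part of $O$. By continuity,
$T^cM\subset T\Sigma$ at every point of $\Sigma$. Hence a
complex-tangential curve issued from a point of $\Sigma$ stays in
$\Sigma$ for a while.

In particular, all short complex-tangential arcs leaving $q$
transversally to $M^1$ enter the same orbit $O(q):=O$. For $q\notin C'$,
let $O(q)$ be the orbit of $q$ in $M\setminus C'$. The function
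$O(\cdot)$ is constant on each $\Sigma$. It is thus locally constant
along complex-tangential curves, hence constant on $M$.
\end{proof}

\subsection*{3.3.~The continuity principle}
Let $D\subset\C$ be a bounded simply connected domain with smooth
boundary. A {\sl disc} is a map $A\in\cC^1(\overline D,\C^n)$ holomorphic
in $D$. It is {\sl contractible} in an open set $\Omega\subset\C^n$ if it
is joined to a constant disc by a path of discs whose boundaries lie in
$\Omega$. Nothing is required of their interiors. The following lemma is
classical; compare~\cite{J4}.

\begin{stmt}{Lemma 3.4}
Let $F\in\mathcal O(\Omega)$ and let $A$ be contractible in $\Omega$.
Then $F\circ A|_{\partial D}$ has a holomorphic extension $F_A$ to $D$.
For $\zeta\in D$, there is a holomorphic germ $F_{A,\zeta}$ at $A(\zeta)$
such that $F_B(\xi)=F_{A,\zeta}(B(\xi))$ for all $(B,\xi)$ near
$(A,\zeta)$. This germ is that of $F$ if $A$ maps some path from $\zeta$
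to $\partial D$ into $\Omega$.
\end{stmt}

\begin{proof}
Contractible discs form an open subset of a complex Banach space. The
moments $\int_{\partial D}F(A(\zeta))\zeta^k\,d\zeta$, $k\geq0$, are
holomorphic in $A$ and vanish near the constant discs, hence identically.
This gives $F_A$, and likewise $(\partial_jF)_A$. Differentiating the
Cauchy integral, we find that the differential of
$(A,\zeta)\mapsto F_A(\zeta)$ is
$\sum_j(\partial_jF)_A(\zeta)\,d[A_j(\zeta)]$. So this function factors
locally through the submersion $(A,\zeta)\mapsto A(\zeta)$. In the last
situation, $F_A-F\circ A$ vanishes on an arc of $\partial D$, hence near
the path, and the same holds for nearby discs.
\end{proof}

Thus, when $(A,\zeta)$ varies continuously, the germs $F_{A,\zeta}$ are
analytic continuations of one another.

\subsection*{3.5.~Gluing of wedges}
Holomorphic functions on local wedges, identified when they agree on a
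smaller one, form a sheaf on $NM$ with unique continuation
(cf.~\cite[\S4.2]{KS}). A {\sl section} will mean a section of this
sheaf. We allow functions with values in a product $\C^I$, holomorphic
componentwise, so that all of $\mathcal O(\W_1)$ counts as one function.

A section over an open conic set is represented by a single function on a
union of local wedges. Indeed, take all the wedges in one tubular
neighborhood of $M$. If a point lies in two of them, so does the segment
joining it to $M$. The two representatives agree near the foot of this
segment, hence along it.

A {\sl cone field} is an open set $\Gamma\subset NM$ whose fibres
$\Gamma_q$ are convex cones. Its {\sl base} is
$\{q:\Gamma_q\neq\emptyset\}$. By a partition of unity, a section over a
cone field with connected base yields a function on a wedgelike domain
attached to the base. Conversely, a function on a wedgelike domain $\W$
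yields a section over a cone field: take the whole fibre if $q\in\W$, and
a narrow circular cone around $\nu(q)$ otherwise. Two sections over cone
fields $\Gamma^1$, $\Gamma^2$ are {\sl compatible} if, for each $q$ in
both bases, they agree at some point of $\Gamma^1_q\cap\Gamma^2_q$. We
need a form of the local tube theorem (cf.~\cite{K}).

\begin{stmt}{Lemma 3.6}
Compatible sections have a common extension to the fibrewise convex hull
of $\Gamma^1\cup\Gamma^2$.
\end{stmt}

\begin{proof}
By convexity they agree on $\Gamma^1\cap\Gamma^2$, so both are
represented by one function $F$ on an open set $\Omega$. Fix $q$ in both
bases. Choose affine coordinates $z=(z_1,z')=x+iy$ in which
$t=y'-\varphi(x,y_1)$ defines $M$ and $d\varphi(q)=0$. Let
$\phi_1,\phi_2$ be scalar discs on the unit disc, with $\phi_j(0)=i$,
whose imaginary parts on the circle are nonnegative and have disjoint
supports. Take $\nu_0\in\Gamma^1_q\cap\Gamma^2_q$ and
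$\nu_j\in\Gamma^j_q$, and put $\nu=\nu_0+\nu_1+\nu_2$. For
$z=(m,\lambda t)$ in a small local wedge at $(q,\nu)$, consider the discs
\[
z+\lambda\sum_{j=1,2}(\theta\phi_j-i)\,(0,\nu_j),\qquad 0\leq\theta\leq1.
\]
On their boundaries, the normal coordinate divided by $\lambda$ is close
to $\nu_0+\theta\sum_j(\im\phi_j)\nu_j$, which stays in a compact subset
of $\Gamma^1_q\cup\Gamma^2_q$. So the disc with $\theta=1$, whose center
is $z$, is contractible in $\Omega$. For each $z$ the admissible
$\lambda$ form an interval, so Lemma~3.4 gives a germ at $(q,\nu)$. It
depends only on $\nu$, because the triples with a given sum form a convex
set. It is the germ of $F$ when $\nu_1,\nu_2$ are small. Thus $F$
continues to $\Gamma^1_q+\Gamma^2_q$. The continuations in neighboring
fibres fit together, since a section over a compact convex subset of a
fibre extends to a neighborhood in $NM$.
\end{proof}

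\subsection*{3.7.~Reduction to a single point}
Let $C'\subset M$ be closed. We say that $p\in C'$ is {\sl locally
removable} if
\begin{itemize}
\item[{\bf (a)}] every $f\in L^1_{loc}(M)$ which is CR on
$M\setminus C'$ is CR near $p$;
\item[{\bf (b)}] every section over a cone field with base
$M\setminus C'$ is compatible with a section over a cone field whose base
contains $p$.
\end{itemize}

\begin{stmt}{Lemma 3.8}
Let $C\subset M$ be closed. Suppose that every nonempty closed
$C'\subset C$ has a globally minimal complement and a locally removable
point. Then $C$ is CR-, $\W$- and $L^{\sf p}$-removable.
\end{stmt}

\begin{proof}
If $f\in L^{\sf p}_{loc}\subset L^1_{loc}$ is CR outside $C$, then
{\bf (a)} shows that the support of $\overline\partial_bf$ is empty.
Given $\W_1$, view $\mathcal O(\W_1)$ as a section over a cone field
$\Gamma^0$ with base $M\setminus C$. By Zorn's lemma it has a maximal
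extension to a cone field. By {\bf (b)} and Lemma~3.6, the base of this
extension is $M$. Represent it on a union $\W_2$ of local wedges,
choosing those at the points of $\Gamma^0$ inside $\W_1$, and let $\W_3$
be the union of the latter. This proves $\W$-removability.
CR-removability follows by applying {\bf (A)} to $M\setminus C$.
\end{proof}

By Lemmas~3.2 and~3.8, Theorem~1.1 is reduced to the following statement,
which occupies Sections~4 and~5.

\begin{stmt}{Proposition 3.9}
Let $C\subset M^1$ be closed in $M$, with $M\setminus C$ globally
minimal. If $\gamma$ is an exposed arc for $C$, then $p=\gamma(0)$ is
locally removable.
\end{stmt}

\section*{\S4.~Construction of thin analytic discs}

\subsection*{4.1.~Straightening along the arc}
We write $x=(x_1,x')$ and $\sigma=(s,t)$ for points of
$\R\times\R^{n-1}$. In the next lemma, it is essential that $\delta$ is
fixed before $\eta$.

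\begin{stmt}{Lemma 4.2}
There are $b\in\R^{n-1}$ with $|b|<1$ and $\delta\in(0,\frac12)$ with the
following property. For every $\eta\in(0,1)$, there are holomorphic
coordinates $z=x+iy$ near $\gamma$ vanishing at $p$, a number
$\eps\in(0,\frac12)$, and a map $h:\R^{n+1}\to\R^n$ of finite
$\cC^{2,\alpha}$ norm with $|dh|<\eta$, such that, in the real
coordinates $(x,\sigma)$ defined by $y=\sigma+h(x,s)$ and in the tube
$\U=\{|x|<4,\ |\sigma|<3\eps\}$,
\[
M=\{t=0\},\quad M^1=\{\sigma=0\},\quad
C\subset\{\sigma=0,\ |x_1|<\tfrac12,\ |x'-b|>\delta\}. \tag{4.3}
\]
\end{stmt}

\begin{proof}
Choose a $\cC^1$ chart $\xi$ mapping a thin flow box in $M^1$ onto
$[-5,5]^n$, with $\gamma$ as $\xi_1$-axis, $\xi(p)=0$, and $\xi'$
constant along the leaves. The ends of $\gamma$ lie outside $C$, so we
can arrange that $|\xi_1|<\frac14$ on $C$. Since $\gamma$ is exposed,
some segment $\{\xi'=b\}$ with $|b|<1$ misses $C$. Hence
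$|\xi'-b|>2\delta$ on $C$ for some $\delta\in(0,\frac12)$.

By {\bf (B)}, there is a holomorphic map $z$ near the box whose
restriction is as close to $\xi$ in $\cC^1$ as we wish. It is injective
on the box and has invertible differential there, so it is a coordinate
system nearby. Along $M^1$, the bundle $TM$ is spanned by $TM^1$ and
$i\,\partial/\partial\xi_1$. So $TM^1$ is close to $\R^n$ and $TM$ is
close to $\C\times\R^{n-1}$. Thus $M^1$ is a graph over the $x$-space,
and a thin strip of $M$ around it is a graph $y'=\varphi(x,y_1)$ on which
$M^1=\{y_1=h_1(x)\}$, with $d\varphi$ and $dh_1$ small. Put
$h(x,s)=(h_1(x),\varphi(x,s+h_1(x)))$ and take $\eps$ small. Extend $h$
to $\R^{n+1}$ by composing each variable with a smooth $1$-Lipschitz
truncation.
\end{proof}

\subsection*{4.4.~Bishop's equation}
Our discs are not small, and $h$ is small only in $\cC^1$. We therefore
need a version of E.~Bishop's construction~\cite{B} whose smallness
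condition involves neither the domain nor the data. The method is
standard.

\begin{stmt}{Lemma 4.5}
There is $\eta_0=\eta_0(n,\alpha)>0$ with the following property. Let
$H(x,\omega)\in\R^n$ be of class $\cC^{2,\alpha}$, for $x\in\R^n$ and
$\omega$ in an open set $O\subset\R^k$, with bounded first and second
derivatives and $|H_x|\leq\eta_0$. Let $D$ be as in \S3.3 and
$\zeta_0\in D$. For $c\in\R^n$ and $\omega\in\cC^2(\partial D,O)$, there
is a unique disc with
\[
\re A(\zeta_0)=c,\qquad \im A=H(\re A,\omega)\ \text{ on }\partial D.
\]
It is a $\cC^1$ function of $(c,\omega)$ with values in
$\cC^{1,\alpha/2}(\overline D)$. The matrix $P=\partial A/\partial c$ is
invertible on $\overline D$, and $\re P$ is invertible on $\partial D$.
\end{stmt}

\begin{proof}
By a conformal map, we may assume that $D$ is the unit disc and
$\zeta_0=0$. The equation for $X=\re A$ is then $X=c-{\sf T}H(X,\omega)$,
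where ${\sf T}$ is the Hilbert transform. Choose $\eta_0$ so that
$\eta_0\|{\sf T}\|\leq\frac14$ on $L^2$, $L^4$ and $\cC^{1,\alpha/2}$.
The right side is a contraction of $L^2$, which gives a unique solution.
The Picard iterates satisfy
\[
X_{j+1}'=-{\sf T}\big(H_xX_j'+O(1)\big),\qquad
X_{j+1}''=-{\sf T}\big(H_xX_j''+O(1+|X_j'|^2)\big).
\]
They are therefore bounded first in $W^{1,4}$ and then in $W^{2,2}$. So
$X\in W^{2,2}\subset\cC^{1,\alpha/2}$.

In $\cC^{1,\alpha/2}$ the equation is of class $\cC^1$, with
linearization $1+{\sf T}a$, where $a=H_x(X,\omega)$. By the Leibniz rule
and interpolation,
$\|{\sf T}av\|_{1,\alpha/2}\leq\frac12\|v\|_{1,\alpha/2}+N\|v\|_{L^2}$
for some $N$. Hence ${\sf T}a$ has norm at most $\frac12$ for the
equivalent norm $\|v\|_{1,\alpha/2}+4N\|v\|_{L^2}$, and the implicit
function theorem applies.

Let $V$ be bounded and holomorphic, with $\im V=a\re V$ on the circle.
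For the normalized measure,
$\|\re V\|_{L^2}\leq|\re V(0)|+\frac14\|\re V\|_{L^2}$, whence
$|\im V(0)|\leq\frac13|\re V(0)|$. This applies to $V=Pv$ with
$v\in\R^n$. If $Pv$ vanishes at a point $\zeta_1$ of the circle, it also
applies to $i\frac{\zeta_1+\zeta}{\zeta_1-\zeta}V$, whose value at $0$ is
$iV(0)$. The two inequalities force $v=\re V(0)=0$. So $\re P$ and
$P=(1+ia)\re P$ are invertible on the circle. As $|a|<1$, the winding
number of $\det P$ is zero, and $P$ is invertible inside as well.
\end{proof}

\subsection*{4.6.~An estimate independent of the width}
From now on, $D$ is the rectangle $[-2,2]\times(0,\eps)$ completed by two
caps to a smooth convex domain contained in
$\{0<\im\zeta<\eps,\ |\re\zeta|<2+\eps\}$. The caps have a fixed shape,
scaled by $\eps$. We take $\zeta_0=i\eps/2$ and
$H(x,\sigma)=\sigma+h(x,s)$. Lemma~4.5 then allows us to prescribe the
coordinate $\sigma$ on the boundary of a disc. For $0\leq\lambda\leq1$,
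let $A_{c,u;\lambda}$ be the disc with
\[
\re A(\zeta_0)=c,\qquad
\sigma(A(\zeta))=(\lambda\im\zeta+u)\,e_1\ \text{ on }\partial D.
\]
It is constant for $\lambda=0$. We abbreviate $A_{c,u}=A_{c,u;1}$.

\begin{stmt}{Lemma 4.7}
There is a constant $\Lambda$, independent of $\eps$ and $h$, such that
for $\eta\leq1/\Lambda$ we have
$|\re A_{c,u;\lambda}(\zeta)-c-\lambda(\re\zeta)e_1|\leq\Lambda\eta$ on
$\overline D$.
\end{stmt}

\begin{proof}
For a function $v$ on $\partial D$, put
\[
[v]=\sup_{\zeta\neq\zeta'}
\frac{|v(\zeta)-v(\zeta')|}{\sqrt{\eps|\zeta-\zeta'|}+|\zeta-\zeta'|}.
\]
We claim that every disc $R$ satisfies
\[
[R]\leq\Lambda_1[\im R], \tag{4.8}
\]
with $\Lambda_1$ independent of $\eps$. Dilate $D$ so that its width
$\eps$ becomes $1$. We may assume that $R$ is scalar and $[\im R]=1$. Fix
$\zeta_1\in\partial D$. On $\partial D$ we have
\[
|\im R(\zeta)-\im R(\zeta_1)|\leq2+|\zeta-\zeta_1|^2
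\leq4+\re\big((\zeta-\zeta_1)^2\big).
\]
The last function is harmonic, so it bounds the first one in all of $D$.
Thus $\im R-\im R(\zeta_1)$ is bounded by $13$ on
$D\cap\{|\zeta-\zeta_1|<3\}$, and it is uniformly $\frac12$-H\"older on
the corresponding part of $\partial D$. The local form of Privalov's
theorem gives $|R(\zeta)-R(\zeta_1)|\leq\Lambda_2|\zeta-\zeta_1|^{1/2}$
for $|\zeta-\zeta_1|\leq2$. Here $\Lambda_2$ does not depend on the
length of $D$, because near $\zeta_1$ the domain is a strip, or a
half-strip with a fixed cap. Any two boundary points $\zeta,\zeta'$ are
joined by a chain of $O(1+|\zeta-\zeta'|)$ such steps, and (4.8) follows.

Apply this to $R=A-c-(\lambda\zeta+iu)e_1$, where $A=A_{c,u;\lambda}$. On
$\partial D$ we have $\im R=h(\re A,\lambda\im\zeta+u)$, so
$[R]\leq\Lambda_1\eta([R]+2)$. Hence $[R]\leq4\Lambda_1\eta$ if
$\Lambda_1\eta\leq\frac12$. Since $\re R(\zeta_0)=0$ and the diameter of
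$D$ is less than $6$, the lemma follows.
\end{proof}

We now fix $\eta<\min(\eta_0,\delta/\Lambda)$, and then the coordinates
and the width $\eps$ given by Lemma~4.2. Thus
\[
|\re A_{c,u;\lambda}(\zeta)-c-\lambda(\re\zeta)e_1|<\delta
\qquad(|c|\leq1,\ |u|\leq\eps,\ 0\leq\lambda\leq1), \tag{4.9}
\]
and all these discs are attached to $M\cap\U$. By Brouwer's theorem, the
map $c\mapsto c-\re A_{c,0}(0)$ has a fixed point $c_0$, with
$|c_0|<\delta$. Then $A_{c_0,0}(0)=p$.

\subsection*{4.10.~Sliding the discs}
Call $(c,u)$ {\sl good} if $A_{c,u}$ is joined to a constant disc by a
path in the family $A_{c,u;\lambda}$ along which the boundaries stay in
$\U\setminus C$.

\begin{stmt}{Lemma 4.11}
Every $(c,u)$ with $|c|\leq1$ and $0<|u|<\eps$ is good.
\end{stmt}

\begin{proof}
First move $c$ linearly to $(0,b)$, keeping $\lambda=1$. The boundary
meets $M^1$ only where $\im\zeta=-u$. This can happen only on the caps,
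where $|\re\zeta|\geq2$. There (4.9) gives $|x_1|>2-1-\delta>\frac12$, so
$C$ is avoided, by (4.3). Then decrease $\lambda$ to $0$. Now
$|x'-b|<\delta$ on the whole boundary, so $C$ is avoided again.
\end{proof}

\section*{\S5.~End of proof of Theorem~1.1}

\subsection*{5.1.~Pushing the discs into the wedge}
Consider a section over a cone field $\Gamma$ with base $M\setminus C$.
Represent it over $M\cap\U$ by a function $F$ on an open set
$\Omega\subset\U$. We identify $q\in M\cap\U$ with its coordinates
$(x,s)$. There is a smooth map $g:\R^{n+1}\to\R^{n-1}$, vanishing to
infinite order outside $(M\cap\U)\setminus C$, such that
\[
g(q)\in\Gamma_q\quad\text{and}\quad q_\mu:=(x,s,\mu g(q))\in\Omega
\qquad\big(q\in(M\cap\U)\setminus C,\ 0<\mu\leq1\big).
\]
To obtain it, choose a smooth field in $\Gamma$ by a partition of unity,
and multiply it by a small positive function which decreases fast enough
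at the boundary of $(M\cap\U)\setminus C$.

For small $\mu\geq0$, we replace $h$ by $h+(0,\mu g)$. This replaces the
coordinate $\sigma$ by $\sigma_\mu=\sigma-(0,\mu g(x,s))$, and the discs
$A_{c,u}$ by discs $A^\mu_{c,u}$. By Lemma~4.5, they are $\cC^1$ in all
parameters, including $\mu$. By continuity, if $(c,u)$ ranges over a
compact set of good parameters, then $A^\mu_{c,u}$ is contractible in
$\Omega$ for all small $\mu>0$.

\subsection*{5.2.~Integrable functions}
We prove property {\bf (a)}. Of Lemma~4.11, we use only that almost every
$(c,u)$ near $(c_0,0)$ is good. Let $f\in L^1_{loc}(M)$ be CR outside
$C$, and let $F$ be its extension given by {\bf (A)}. The quantity
$|F(q_\mu)-f(q)|$ is at most the mean of $|F-f(q)|$ over a ball in the
wedge, centered at $q_\mu$ and of radius comparable to $\mu$. Integrating
in $q$, and using {\bf (A)} and the continuity of translations in $L^1$,
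we get $F(q_\mu)\to f(q)$ in $L^1_{loc}((M\cap\U)\setminus C)$ as
$\mu\to0$.

Since $\re P$ is invertible on $\partial D$, there is a neighborhood
$\mathcal P$ of $(c_0,0)$ on which all the maps
\[
E_\zeta:(c,u)\longmapsto A_{c,u}(\zeta),\qquad\zeta\in\partial D,
\]
are diffeomorphisms onto open subsets of $M$. The corresponding maps for
$A^\mu$ tend to them in $\cC^1$, uniformly in $\zeta$. Hence
$F(A^\mu_{c,u}(\zeta))\to f(A_{c,u}(\zeta))$ in
$L^1(\mathcal K\times\partial D)$, for every compact set
$\mathcal K\subset\mathcal P$ of good parameters. By Lemma~3.4, for
almost every $(c,u)\in\mathcal P$ we obtain
\[
\int_{\partial D}f(A_{c,u}(\zeta))\,G(\zeta)\,d\zeta=0
\]
for all polynomials $G$, hence for all
$G\in\mathcal O(D)\cap\cC^0(\overline D)$.

Let $\psi\in\cC^1_c(\mathcal P)$ and $dz=dz_1\wedge\dots\wedge dz_n$.
Consider the continuous function on $\partial D$
\[
I(\zeta)=\int_{\mathcal P}(f\circ E_\zeta)\,d\psi\wedge E_\zeta^*dz
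=\pm\int_Mf\,d(\psi\circ E_\zeta^{-1})\wedge dz.
\]
The coefficients of $E_\zeta^*dz$ extend holomorphically in $\zeta$ to
$D$. By the first expression and Fubini's theorem, all moments of $I$
vanish, so $I$ extends holomorphically to $D$. By the second expression,
$I$ vanishes near $\zeta=i\eps$, because there $E_\zeta(\mathcal P)$ lies
in $\{s>0\}$, where $f$ is CR. Hence $I\equiv0$. The equality $I(0)=0$
for all $\psi$ says that $f$ is CR on the neighborhood $E_0(\mathcal P)$
of $p$.

\subsection*{5.3.~Normal deformations}
To prove {\bf (b)}, we must vary the direction in which the discs leave
$M^1$ at $p$. Let $\chi\geq0$ be a smooth function on $\partial D$, not
identically zero, supported near $i\eps$. For small $\tau\in\R^n$, let
$A^\mu_{c,u,\tau}$ be the disc with $\re A(\zeta_0)=c$ and
$\sigma_\mu(A)=(\im\zeta+u)e_1+\chi\tau$ on $\partial D$. For $u=\mu=0$,
put
\[
\Theta(c,\tau)=(\re A(0),w),\qquad
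w=\partial_r\,\sigma(A(ir))\big|_{r=0}.
\]

\begin{stmt}{Lemma 5.4}
If the support of $\chi$ is small enough, $\Theta$ is a local
diffeomorphism at $(c_0,0)$.
\end{stmt}

\begin{proof}
Along the boundary of $A_{c_0,0}$, the kernel of $d\sigma$ is $P\R^n$. So
$\im(P^{-1}\,\cdot)=Q\,d\sigma$, where $Q(\zeta)$ is a continuous
invertible real matrix independent of $\chi$. Let $(\dot c,\dot\tau)$ lie
in the kernel of $d\Theta$, and let $V$ be the corresponding variation of
the disc. Then $V(0)=0$ and $d\sigma(iV'(0))=0$. The holomorphic map
$U=P^{-1}V$ satisfies $\im U=\chi Q\dot\tau$ on $\partial D$. Therefore
\[
0=\partial_r\im U(ir)\big|_{r=0}
=\Big(\int_{\partial D}k\,\chi\,Q\,|d\zeta|\Big)\dot\tau,
\]
where $k>0$ is the inner normal derivative at $0$ of the Poisson kernel.
After division by $\int k\chi$, the matrix is close to $Q(i\eps)$, hence
invertible. So $\dot\tau=0$, and then $V(0)=P(0)\dot c$ gives $\dot c=0$.
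\end{proof}

\subsection*{5.5.~Extension to a wedge}
Let $q^1=A_{c_0,0}(i\eps)$. The set $\Omega$ contains a local wedge at
$(q^1,g(q^1))$, with open convex cone ${\sf K}\subset\R^{n-1}$, on whose
edge $g$ takes values in ${\sf K}$. We may assume that $A_{c_0,0}$ maps
the support of $\chi$ into this edge. Since $\re P(0)$ is invertible, we
can choose $(c^*,\tau^*)$, as near to $(c_0,0)$ as we wish, such that the
$t$-component of $\tau^*$ lies in ${\sf K}$ and
$\Theta(c^*,\tau^*)=(0,w^*)$ with $w^*\neq0$.

The disc $A^\mu_{c,u,\tau}$ is contractible in $\Omega$ for $(c,\tau)$
near $(c^*,\tau^*)$ and all small $u\neq0$, $\mu>0$. To see this, note
that (4.9) is a strict inequality on a compact set of parameters which
includes $u=0$. So it persists for small $\tau$ and $\mu$, uniformly in
$u$. Shrink $\tau$ linearly to $0$, and then follow the path of
Lemma~4.11. During the first step, the $t$-coordinate on the support of
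$\chi$ is a small element of ${\sf K}$. All other boundary points that
occur have the form $q_\mu$ with $q\notin C$.

For $A=A^\mu_{c,u,\tau}$ and small $r\geq0$, put
\[
\Theta_{u,\mu,r}(c,\tau)=\Big(\re A(ir),\
\int_0^1d\sigma_\mu|_{A(i\theta r)}\big(iA'(i\theta r)\big)\,d\theta\Big).
\]
For $r>0$, the second entry is $(\sigma_\mu(A(ir))-ue_1)/r$. This map and
its $(c,\tau)$-derivative are continuous in all variables, and
$\Theta_{0,0,0}=\Theta$. Apply the inverse function theorem with
parameters at $(c^*,\tau^*)$. For some small $\rho>0$, consider the open
convex truncated cone
\[
{\sf C}=\{rw:\ 0<r<\rho,\ |w|=|w^*|,\ |w-w^*|<\rho\}
\]
and the connected open sets
\[
W_{u,\mu}=\{|x|<\rho,\ \sigma_\mu\in ue_1+{\sf C}\},\qquad
|u|<\rho,\quad0<\mu<\rho.
\]
Every $z\in W_{u,\mu}$ is then of the form $A^\mu_{c,u,\tau}(ir)$, where
$(c,\tau,r)$ depends continuously on $(z,u,\mu)$. For $u\neq0$, Lemma~3.4
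yields functions $F_{u,\mu}\in\mathcal O(W_{u,\mu})$ whose value at a
given point is locally independent of $(u,\mu)$. Moreover, for
$q\notin C$,
\[
F_{u,\mu}(z)=F(z)\quad\text{when $(z,u)$ is near $(q_\mu,s(q))$}, \tag{5.6}
\]
because $r$ is then so small that the disc maps $[0,ir]$ into $\Omega$.

These functions glue to a single function $F'$ on $W=\bigcup W_{u,\mu}$.
Indeed, for fixed $z$, the pairs $(u,\mu)$ with $z\in W_{u,\mu}$ form an
open convex set. So it suffices to compare the two holomorphic functions
obtained on $W_{0,\mu}$ from small $u>0$ and from small $u<0$. As
$\gamma$ is exposed, there is $q\in M^1\setminus C$ with $|x(q)|<\rho$.
By (5.6), both functions equal $F$ near $q_\mu$, so they coincide.

Let $\Gamma^*$ be the projection of the cone $\R_+{\sf C}$ onto the
$t$-space. For $q\in M$ near $p$, put
$\Gamma'_q=\Gamma^*+[0,\infty)\,g(q)$. This is a cone field. Since $u$
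ranges over an interval around $0$ and $\mu$ may be arbitrarily small,
$W$ contains a local wedge at each of its points. So $F'$ defines a
section over $\Gamma'$. Finally, let $q\notin C$ and $\nu\in\Gamma^*$.
The points $(q,\mu(g(q)+\theta\nu))$ with small $\mu,\theta>0$ form a
connected subset of $W\cap\Omega$, near which $F'=F$ by (5.6). Thus the
two sections agree at $(q,g(q)+\theta\nu)$, and they are compatible.

This proves {\bf (b)}, hence Proposition~3.9 and Theorem~1.1. \qed

\section*{\S6.~Proof of Theorem~1.2}

\subsection*{6.1.~Tips of the tree}
Let $n=2$. By the stable manifold theorem, separatrices are of class
$\cC^1$ up to the hyperbolic points. So $K\cap T_S$ is a compact subset
of a finite union of disjoint trees made of complex-tangential $\cC^1$
arcs. Every nonempty closed $C\subset K\cap T_S$ has a {\sl tip}, by
which we mean a point $p\in C$ near which $C$ lies in a
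complex-tangential $\cC^1$ arc $\kappa$ with endpoint $p$. It suffices to
take an extremity of the smallest subtree containing the part of $C$ in
one of the trees.

\begin{stmt}{Lemma 6.2}
For every closed $C\subset K\cap T_S$, the complement $M\setminus C$ is
globally minimal.
\end{stmt}

\begin{proof}
Let $Z$ be the union of the non-open orbits of $M\setminus C$. It is
closed in $M\setminus C$ and consists of integral surfaces of $T^cM$. As
$M\setminus C$ is connected, it suffices to show that $Z=\emptyset$. Call
a point of $\overline Z$ {\sl regular} if $\overline Z$ contains a germ
of integral surface through it. Suppose that $Z\neq\emptyset$ and that
all points of $\overline Z$ are regular. Then complex-tangential curves
cannot leave $\overline Z$, so $\overline Z=M$ and $T^cM$ is integrable,
contrary to global minimality.

It remains to exclude nonregular points. Their closure lies in $C$. If it
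is nonempty, let $p$ be one of its tips, with arc $\kappa$. Project $M$
locally onto a small disc $\Delta\subset T^c_pM$, and view $T^cM$ as a
$\cC^1$ connection. The arc $\kappa$ projects onto a slit $\ell$ from the
center to $\partial\Delta$. The points of $\overline Z$ over
$\Delta\setminus\ell$ are regular, and they are dense in $\overline Z$
near $p$. The integral surface through such a point near $p$ continues
inside $\overline Z$ to a graph over the simply connected domain
$\Delta\setminus\ell$. Its boundary values on the two sides of $\ell$ are
horizontal lifts of $\ell$ which agree at the center, so they coincide.
The graph thus extends to an integral surface over all of $\Delta$. By
Ascoli's theorem, every point of $\overline Z$ near $p$ lies on such a
graph and is regular. This contradicts the choice of $p$.
\end{proof}

For arcs of class $\cC^2$, the next lemma is essentially
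\cite[Theorem~4(ii)]{MP1}. At a hyperbolic point, $\kappa$ need not be
that smooth.

\begin{stmt}{Lemma 6.3}
A tip $p$ of a closed set $C\subset K\cap T_S$ is locally removable.
\end{stmt}

\begin{proof}
Choose affine coordinates at $p$ in which $M=\{y_2=\varphi(x,y_1)\}$,
$d\varphi(0)=0$, and $\kappa$ leaves $0$ in the direction $-ie_1$. After
a dilation, the construction of \S4.6 applies with $h=(0,\varphi)$ and
$s=y_1$, and $C\subset\kappa\subset\{s<0\}\cup\{p\}$ in $\U$. The first
component of $A_{c,u;\lambda}$ is $c_1+\lambda\zeta+iu$. Hence, for
$(c,u)$ near $(c_0,0)$, the boundary of $A_{c,u}$ can meet $\kappa$ only
near $p$, for $\zeta$ near $0$. The parameters for which it does form the
image $\mathcal B$ of the map $(\zeta,q)\mapsto E_\zeta^{-1}(q)$,
$q\in\kappa$. This map is an immersion at $(0,p)$, because
$A'_{c_0,0}(0)\in\R^2\setminus\{0\}$ and $ie_1$ are independent over
$\R$. So $\mathcal B$ is a $\cC^1$ surface with $(c_0,0)$ on its
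boundary. It has measure zero, and its complement in a suitable
neighborhood of $(c_0,0)$ is connected. The parameters with $u>0$ are
good, as one sees by decreasing $\lambda$. Hence the whole complement is
good, and \S5.2 proves {\bf (a)}.

For {\bf (b)}, fix a small $\mu>0$ in \S5.1. The function $F$ is
holomorphic near $M^\mu\setminus C$, where $M^\mu=\{t=\mu g\}$. The
preceding discussion applies to $M^\mu$ and to the arc lying over
$\kappa$. It also applies to the discs $A^\mu_{c,u,\tau}$ with any fixed
small $\tau\in\{0\}\times\R$, near the parameters for which $A(0)=p$.
There $w=A'(0)=(1,\vartheta)$, and by Lemma~5.4 the real number
$\vartheta$ covers an interval as $\tau$ varies. Choose two values of
$\tau$ giving distinct numbers $\vartheta_1,\vartheta_2$ of the same
sign, say positive.

For each of them, $(c,u,r)\mapsto A^\mu_{c,u,\tau}(ir)$ is a $\cC^1$
chart of $\{t\geq\mu g\}$ near $p$. In this chart, the discs meeting the
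arc fill a subset of a $\cC^1$ hypersurface $H_j$ with
\[
T_pH_j=\C(1,\vartheta_j)+\R\,ie_1=\{x_2=\vartheta_jx_1\}.
\]
Let $\omega$ be the side $\{t>\mu g\}$ near $p$. Lemma~3.4 gives
$F_j\in\mathcal O(\omega\setminus H_j)$, equal to $F$ near
$M^\mu\setminus H_j$. The conormals of $H_1$, $H_2$ and $M^\mu$ are
independent. So $\omega\setminus(H_1\cup H_2)$ has four components, each
adjacent to an open part of $M^\mu$, and $F_1=F_2$ on all of them. We
obtain a function holomorphic on $\omega\setminus(H_1\cap H_2)$. The
surface $H_1\cap H_2$ is totally real, its tangent plane at $p$ being
$i\R^2$. By a classical theorem of Hartogs, holomorphic functions extend
across totally real $\cC^1$ surfaces in $\C^2$. So the function extends
to $\omega$, and it equals $F$ near $M^\mu\setminus C$.

Together with $F$ on $\{0<t\leq\mu g\}\subset\Omega$, this gives a
holomorphic function on $\{t>\min(0,\mu g)\}$ near $p$. It defines a
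section over the cone field $\Gamma'_q=(0,\infty)+[0,\infty)\,g(q)$. This
section is compatible with that of $F$, because for $q\notin C$ the
segment $\{q_\theta:0<\theta\leq\mu\}$ lies in $\Omega$.
\end{proof}

\subsection*{6.4.~End of proof of Theorem~1.2}
Let $K'\subset K$ be closed and nonempty. By Lemma~6.2, the hypersurface
$M'=M\setminus(K'\cap T_S)$ is globally minimal. By Lemma~3.2, applied in
$M'$ with $M^1=S\setminus T_S$, so is $M\setminus K'$. If
$K'\not\subset T_S$, then $K'\setminus T_S$ has an exposed arc, and
Proposition~3.9 in $M'$ gives a locally removable point of $K'$.
Otherwise Lemma~6.3 gives one. Lemma~3.8 completes the proof. \qed

\end{document}
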